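# Hudson theorem and its stability on locally compact Abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract**

Let $X$ be a locally compact Abelian group on which multiplication by 2 is a topological automorphism. Write $X=\mathbb R^n\times G$, where $G$ contains a compact open subgroup. Suppose that the negative part of the Wigner function of a unit vector $\psi\in L^2(X)$ has integral at most $\varepsilon<1/2$. We prove that for $n\ge1$ the distance from $\psi$ to the products of a Gaussian on $\mathbb R^n$ and a stabilizer state on $G$ is at most $Cn/\sqrt{\log(1/\varepsilon)}$, with an absolute constant $C$. This bound has the exact order in both $n$ and $\varepsilon$, already on $\mathbb R^n$. For $n=0$ the distance is at most $C\varepsilon$. In particular, we describe all functions with a nonnegative Wigner function on every such group.

## 1. Introduction

A classical theorem of Hudson [9], extended to $\mathbb R^n$ by Soto and Claverie [15], says that the Wigner function of a unit vector $\psi\in L^2(\mathbb R^n)$ is nonnegative exactly when $\psi$ is a Gaussian. The Wigner function makes sense on every locally compact Abelian group on which multiplication by 2 is a topological automorphism, and the theorem has been carried over to several classes of such groups. Gross [6] treated $\mathbb Z(d)^m$ with $d$ odd, where stabilizer states take the place of Gaussians. Bény, Crann, Lee, Park and Youn [1] treated totally disconnected groups, and Nicola and Riccardi [14] all groups containing a compact open subgroup. These results leave out the groups that have both a vector part and a nontrivial remaining part.

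A second question is whether the theorem is stable. The integral $N(\psi)$ of the negative part of the Wigner function is a standard measure of nonclassicality [12], and one asks how far from the Gaussians $\psi$ can be when $N(\psi)$ is small. On $\mathbb Z(d)^m$, Gross, Nezami and Walter [7] found a stabilizer state $\varphi$ with $|\langle\psi,\varphi\rangle|^2\ge1-9d^2N(\psi)$, that is, at distance $O(d\sqrt{N(\psi)})$. We know of no estimate of this kind on $\mathbb R^n$, even for $n=1$.

This article answers both questions. Let $X=\mathbb R^n\times G$, where $n\ge1$, $G$ contains a compact open subgroup, and multiplication by 2 preserves the Haar measure of $G$. We show that the largest distance from a unit vector with $N(\psi)\le\varepsilon$ to the products of a Gaussian and a stabilizer state is, up to absolute constant factors,
$$
\min\Big\{1,\ \frac{n}{\sqrt{\log(1/\varepsilon)}}\Big\}.
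$$
No moment or energy bound is imposed on $\psi$. Thus a vector at a fixed distance from all Gaussians on $\mathbb R^n$ has $N(\psi)\ge e^{-Cn^2}$, and the exponent $n^2$ is correct. For $n=0$ we obtain the distance $O(N(\psi))$ with an absolute constant, which improves both the exponent and the constant of [7].

The plan of the proof resembles that of Feldman's proof of the Heyde theorem on the groups $\mathbb R\times D$ [2]. There a transform is continued in the real variable to a family of entire functions, a marginal controls the growth of the whole family, a functional equation excludes zeros, and the Hadamard theorem splits off a Gaussian factor. Here the family is a partial Bargmann transform, and the functional equation is replaced by two inequalities for its marginal. For $G=\{0\}$ and $\varepsilon=0$ the argument with zeros is Hudson's own. For $\varepsilon>0$ zeros can be excluded only in a ball of radius about $\sqrt{\log(1/\varepsilon)}$. We then use the Borel–Carathéodory inequality, as Sapogov did for the stability of the Cramér theorem (see [13]). The ball is located by means of an approximate log-concavity of the Wigner function, which we derive from Janssen's interference formula [11].

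We now fix the notation. All groups are second countable, and $x\mapsto2x$ is assumed to be a topological automorphism, with inverse $x\mapsto x/2$. Let $Y$ be the character group of $X$, and put $Z=X\times Y$. The Haar measures on $X$ and $Y$ are dual to each other, and $|B|$ is the measure of a set $B$. Define $k_X$ by $|2B|=k_X|B|$. Then $k_Y=k_X$ and $k_{\mathbb R^n}=2^n$. On $\mathbb R^n$ we use Lebesgue measure and the characters $e^{2\pi ix\cdot y}$. By [8, (24.30)], $X$ is topologically isomorphic to $\mathbb R^n\times G$, where $G$ contains a compact open subgroup. The letters $C$ and $c$ denote positive absolute constants.

For $a=(x,y)$ and $b=(x',y')$ in $Z$ put $[a,b]=y(x')\overline{y'(x)}$. Define unitary operators on $L^2(X)$ by
$$
T_af(t)=y(t-x/2)f(t-x),\qquad \Pi f(t)=f(-t),\qquad \Pi_a=T_{2a}\Pi .
$$
The operators $\Pi_a$ are self-adjoint. Set
$$
W(f,g)(x,y)=\int_Xf(x+u/2)\,\overline{g(x-u/2)}\ \overline{y(u)}\,du .
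$$
This function is continuous and vanishes at infinity. The Wigner function of $f$ is the real function $W_f=W(f,f)$. Its positive and negative parts are $W_f^\pm$, and $N(f)=\int_ZW_f^-$. The following standard formulas come from changes of variables and the Plancherel theorem (for $\mathbb R^n$ see [3, Chapter 1]):
$$
T_aT_b=[a/2,b]\,T_{a+b}=[a,b]\,T_bT_a,\qquad W(f,g)(a)=k_X\langle\Pi_af,g\rangle,\tag{1}
$$
$$
\int_ZW(f_1,f_2)\overline{W(g_1,g_2)}=\langle f_1,g_1\rangle\overline{\langle f_2,g_2\rangle},\tag{2}
$$
$$
|W(T_af,T_bg)(w)|=\Big|W(f,g)\Big(w-\frac{a+b}2\Big)\Big|,\quad W_{T_af}(w)=W_f(w-a),\quad W_{\Pi f}(w)=W_f(-w),\tag{3}
$$
$$
\langle T_af,f\rangle=\int_ZW_f(w)[a,w]\,dw .\tag{4}
$$
The last integral is a Fourier transform in $L^2(Z)$.

A *Gaussian* is a unit vector of $L^2(\mathbb R^n)$ of the form $e^{p}$, where $p$ is a complex polynomial of degree 2. A *stabilizer state* on $G$ is a unit vector of $L^2(G)$ whose Wigner function is the indicator of a coset of a compact open subgroup. Explicit formulas for these vectors are given in [6, 14]. By (2), such a coset has measure 1, and $|\langle\varphi,\varphi'\rangle|^2$ is the measure of the intersection of two cosets. Hence, for nonproportional stabilizer states,
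$$
|\langle\varphi,\varphi'\rangle|^2\le\tfrac12,\qquad\|\varphi-\varphi'\|>\tfrac12.\tag{5}
$$

## 2. Hudson theorem for groups containing a compact open subgroup

We start with the case $n=0$, which will be applied to each fibre in the proof of the main theorem. For nonnegative Wigner functions the dichotomy below is due to Nicola and Riccardi [14].

**Theorem 2.1.** *Let $G$ contain a compact open subgroup, and let $\psi\in L^2(G)$ be a unit vector. Then $k_G\le1$. If $k_G\ne1$, then $N(\psi)\ge1/2$. If $k_G=1$, there is a stabilizer state $\varphi$ such that*
$$
\|\psi-\varphi\|\le2\cdot10^4\,N(\psi).
$$

Two lemmas are required. The first holds on any group $X$.

**Lemma 2.1.** *If $N(f)<\infty$, then $W_f$ is integrable and $\int_ZW_f=\|f\|^2$.*

*Proof.* Take an approximate identity $u_j$ on $Z$ consisting of nonnegative, positive definite, continuous functions with compact support. Their Fourier transforms satisfy $0\le\hat u_j\le1$ and tend to 1 pointwise. By (4), $\int W_f\hat u_j\to\|f\|^2$. The Fatou lemma shows that $W_f^+$ is integrable, and dominated convergence gives the equality. $\square$

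The next lemma is a well-known observation of Freiman. Arguments of the same kind were applied to almost extremal functions by Fournier [4].

**Lemma 2.2.** *Let $S\subset Z$ be compact and $|S-S|<\frac32|S|$. Then $S-S$ is a compact open subgroup.*

*Proof.* Let $h=a-b$ with $a,b\in S$. Both $S-a$ and $S-b$ lie in $S-S$, so $|S\cap(S+h)|>|S|/2$. For $h,h'\in S-S$ the sets $S+h$ and $S+h'$ therefore meet, and $h-h'\in S-S$. A compact subgroup of positive measure is open. $\square$

*Proof of Theorem 2.1.* Put $W=W_\psi$ and $\varepsilon=N(\psi)$, and assume that $\varepsilon<\infty$. The proof has four steps.

1\. Let $K$ be a compact open subgroup of $G$. Then $2K$ is an open subgroup of $K$ of index $1/k_G$, so either $k_G=1$ or $k_G\le1/2$. By (1), (2) and Lemma 2.1,
$$
|W|\le k_G,\qquad\int W^2=1,\qquad\int|W|=1+2\varepsilon .
$$
Thus $1\le k_G(1+2\varepsilon)$, which settles the case $k_G\ne1$.

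Let $k_G=1$. Then $2K=K$, and $|K|^{-1/2}1_K$ is a stabilizer state: its Wigner function is the indicator of the product of $K$ and its annihilator. The assertion is therefore trivial for $\varepsilon>10^{-4}$, and we suppose that $\varepsilon\le10^{-4}$.

2\. Consider the compact set $S=\{|W|\ge0.99\}$. Since $\int|W|(1-|W|)=2\varepsilon$, we have
$$
\int_{Z\setminus S}|W|\le200\varepsilon,\qquad|S|\ge0.98.\tag{6}
$$
Replacing $\psi$ by some $T_a\psi$, we may assume that $0\in S$.

Put $\theta=\sqrt{0.02}$. For $a\in S$ the vector $\Pi_a\psi$ is within $\theta$ of $\psi$ or of $-\psi$. The product $\Pi_a\Pi_b\Pi_{a'}$ is a unimodular multiple of $\Pi_{a-b+a'}$. Hence $|W|\ge1-9\theta^2/2=0.91$ on $S-S+S$, and
$$
|S-S|\le0.91^{-2}<\tfrac32|S|.
$$
By Lemma 2.2, $H=S-S$ is a compact open subgroup, and it contains $S$. The open subgroup $2H\subset H$ has the same measure as $H$, so $2H=H$.

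3\. Every $h\in H$ can be written as $2(a-b)$ with $a,b\in S$, and then $T_h$ is a unimodular multiple of $\Pi_a\Pi_b$. So $T_h\psi$ is within $2\theta$ of a unimodular multiple of $\psi$. Comparing $T_hT_{h'}\psi$ with $T_{h'}T_h\psi$, we obtain
$$
|[h,h']-1|\le8\theta<\sqrt3,\qquad h,h'\in H .
$$
For fixed $h'$ the numbers $[h,h']$ form a subgroup of the circle, and by this inequality it is trivial. Thus $H$ lies in $H^\perp=\{a:[a,h]=1\text{ for all }h\in H\}$. The Plancherel theorem gives $|H||H^\perp|=1$, so the index of $H$ in $H^\perp$ is $|H|^{-2}<2$. Therefore $H^\perp=H$ and $|H|=1$.

By (1), $h\mapsto T_h$ is a unitary representation of $H$, and $\mathcal P=\int_HT_h\,dh$ is the projection onto its invariant vectors. By (4) and (6),
$$
\|\mathcal P\psi\|^2=\int_H\langle T_h\psi,\psi\rangle\,dh=\int_HW\ge1-200\varepsilon .
$$
Put $\varphi=\mathcal P\psi/\|\mathcal P\psi\|$. The function $\langle T_a\varphi,\varphi\rangle$ equals 1 on $H$ and has norm 1 in $L^2(Z)$, so it is $1_H$. Hence $W_\varphi=1_H$, and $\varphi$ is a stabilizer state.

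4\. Let $d=\|\psi-\varphi\|$. Since $\langle\psi,\varphi\rangle=\|\mathcal P\psi\|$, formula (2) gives
$$
d^2\le2-2\|\mathcal P\psi\|^2=\int(W-1_H)^2\le400\varepsilon .
$$
For $a\in H$ we have $\Pi_a\varphi=\varphi$, so $0\le1-W(a)=\frac12\|\Pi_a\psi-\psi\|^2\le2d^2$. Outside $H$ we have $|W|=|W-W_\varphi|\le2d$. Together with (6) this yields $d^2\le4d^4+400\varepsilon d$. As $4d^2\le0.16$, it follows that $d\le500\varepsilon$. $\square$

**Remark 2.1.** The linear rate is exact if $G\ne\{0\}$ and $k_G=1$. Take $\varphi$ with $W_\varphi=1_H$ and a point $a\notin H$, and put $\psi=(\varphi+tT_a\varphi)/\sqrt{1+t^2}$ with $t>0$. By (3), $N(\psi)\le2t$. By (5), for small $t$ the distance from $\psi$ to the stabilizer states is at least $t/2$.

## 3. Main theorem

**Theorem 3.1.** *Let $X=\mathbb R^n\times G$, where $n\ge1$ and $G$ contains a compact open subgroup. Let $\psi\in L^2(X)$ be a unit vector. If $k_G\ne1$, then $N(\psi)\ge1/2$. If $k_G=1$ and $N(\psi)\le\varepsilon$, where $0<\varepsilon<1$, then there are a Gaussian $g$ on $\mathbb R^n$ and a stabilizer state $\varphi$ on $G$ such that*
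$$
\|\psi-g\otimes\varphi\|\le\frac{Cn}{\sqrt{\log(1/\varepsilon)}} .
$$

We write $Z=\mathbb R^{2n}\times\Omega$, where $\Omega$ is the product of $G$ and its character group, and denote the points of $Z$ by $(z,\zeta)$. A point $z=(x,y)\in\mathbb R^{2n}$ is identified with $x-iy\in\mathbb C^n$. Put
$$
g_0(x)=2^{n/4}e^{-\pi|x|^2},\qquad g_z=T_zg_0,\qquad\Gamma_z(w)=W_{g_z}(w)=2^ne^{-2\pi|w-z|^2}.
$$
For $g\in L^2(\mathbb R^n)$ define $\psi[g]\in L^2(G)$ by $\psi[g](t)=\int\psi(x,t)\overline{g(x)}\,dx$. Throughout, $W=W_\psi$, and we may assume that $N(\psi)<\infty$.

The proof rests on the following lemmas. The first collects classical facts.

**Lemma 3.1** ([3, Chapters 1 and 4]). *(i) For each affine symplectic map $S$ of $\mathbb R^{2n}$ there is a unitary operator $U$ on $L^2(\mathbb R^n)$ with $W(Uf,Uf')=W(f,f')\circ S^{-1}$. These operators permute the Gaussians, and every Gaussian equals some $Ug_0$.*

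*(ii) The Bargmann transform $F(z)=e^{\pi|z|^2/2}\langle f,g_z\rangle$ is a unitary map of $L^2(\mathbb R^n)$ onto the Fock space of entire functions with $\|F\|^2=\int|F|^2e^{-\pi|z|^2}dz<\infty$. The Gaussians correspond to the unit vectors $e^p$, where $p$ is a polynomial of degree at most 2.*

Replacing $\psi$ by $(U\otimes I)\psi$ makes the change of variables $S$ in the first argument of $W$. This affects neither the hypothesis nor the conclusion of the theorem.

**Lemma 3.2.** *The supremum of $\|\psi[g]\|$ over all Gaussians $g$ is attained.*

*Proof.* Take a maximizing sequence which converges weakly. The operator $g\mapsto\psi[g]$ is Hilbert–Schmidt, so $\|\psi[g]\|$ converges to its value at the limit. This value is positive, because the $g_z$ span a dense subspace. The Bargmann transforms $e^{p_j}$ converge locally uniformly. By the Hurwitz theorem their limit has no zeros, so it equals $e^p$ with $\deg p\le2$. Its norm is at most 1, and after normalization it is a maximizer. $\square$

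**Lemma 3.3.** *Let $X=X_1\times X_2$, with the corresponding decomposition $Z=Z_1\times Z_2$. For a measurable set $B\subset Z_1$,*
$$
\int_{B\times Z_2}W^2\le k_{X_1}^2|B| .
$$

*Proof.* Write $\psi_x=\psi(x,\cdot)$ for $x\in X_1$. For fixed $(x,y)\in Z_1$,
$$
W((x,y),\cdot)=\int_{X_1}W(\psi_{x+u/2},\psi_{x-u/2})\,\overline{y(u)}\,du .
$$
By (2), the norm of this function in $L^2(Z_2)$ is at most $\int\|\psi_{x+u/2}\|\|\psi_{x-u/2}\|\,du\le k_{X_1}$. $\square$

We shall twice use the following consequence of (2):
$$
|\langle\psi,f_1\rangle\langle\psi,f_2\rangle|\le\int_Z|W|\,|W(f_1,f_2)| .\tag{7}
$$

**Lemma 3.4.** *For all $a,b\in Z$,*
$$
|W(a)W(b)|\le W\Big(\frac{a+b}2\Big)^2+4\cdot8^nN(\psi).\tag{8}
$$

*Proof.* Put $k=k_X\le2^n$ and $m=(a+b)/2$. Apply (7) to $f_1=\Pi_a\psi$ and $f_2=\Pi_b\psi$. By (1) and (3),
$$
|W(a)W(b)|\le k^2(|W|*|W|)(2m).
$$
Formula (2) for $\psi$ and $\Pi_m\psi$ gives $W(m)^2=k^2(W*W)(2m)$. Finally, $|W|*|W|-W*W=4W^+*W^-\le4kN(\psi)$. $\square$

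Put
$$
\Psi(z)=\psi[g_z],\qquad Q(z)=\|\Psi(z)\|^2,\qquad\nu(z)=\int_ZW^-(w,\zeta)\Gamma_z(w)\,dw\,d\zeta .
$$

**Lemma 3.5.** *We have $\int Q=1$, $\int\nu=N(\psi)$, and*
$$
N(\Psi(z))\le\nu(z)\le2^nN(\psi),\qquad Q(z)+\nu(z)=\int_ZW^+\Gamma_z .\tag{9}
$$
*Moreover, for all $z\in\mathbb R^{2n}$,*
$$
\sqrt{Q(0)Q(2z)}\le Q(z)+2\nu(z),\tag{10}
$$
$$
Q(0)^2e^{-4\pi|z|^2}\le\big(Q(z)+\nu(z)\big)\big(Q(-z)+\nu(-z)\big).\tag{11}
$$

*Proof.* Formula (2) in the Euclidean variable gives $W_{\Psi(z)}(\zeta)=\int W(w,\zeta)\Gamma_z(w)\,dw$. By Lemma 2.1, $Q(z)=\int_ZW\Gamma_z$. Since $\Gamma_z\le2^n$ and $\int\Gamma_z(w)\,dz=1$, the first assertions follow.

For (10), apply (7) to $f_1=g_0\otimes v_1$ and $f_2=g_{2z}\otimes v_2$, where $v_j\in L^2(G)$ are unit vectors. By (3), $|W(g_0,g_{2z})|=\Gamma_z$, and $|W(v_1,v_2)|\le k_G\le1$. So the right-hand side of (7) is at most $\int|W|\Gamma_z=Q(z)+2\nu(z)$. Now take the supremum over $v_1$ and $v_2$.

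For (11), use $\Gamma_0=e^{2\pi|z|^2}\sqrt{\Gamma_z\Gamma_{-z}}$ and the Cauchy–Schwarz inequality with the weight $W^+$. $\square$

**Lemma 3.6.** *There is an absolute constant $C_1$ with the following property. If $k_G=1$ and $N(\psi)\le e^{-2C_1n^2}$, then $\|\psi[g]\|^2\ge e^{-C_1n^2}$ for some Gaussian $g$.*

*Proof.* For $t>0$ let $E_t=\{|W|\ge t\}$, and let $A_t\subset\mathbb R^{2n}$ and $B_t\subset\Omega$ be the projections of $E_t$. These sets are compact, and $|E_t|\le t^{-2}$. For large $C_1$ we have
$$
\int_{E_{1/4}}W^2\ge1-\frac14\int|W|\ge\frac12,\qquad\int_{E_{1/4}}W^+\ge2^{-n-1}-N(\psi)\ge2^{-n-2}.\tag{12}
$$
Lemma 3.3 then gives $|B_{1/4}|\ge1/2$. Put $\tau=4^{-n-1}$. For large $C_1$ the last term in (8) is at most $\tau^2/4$. Hence, for $t\ge\tau$,
$$
a\in E_t,\ \ b\in E_{t/2}\quad\Longrightarrow\quad\frac{a+b}2\in E_{t/2}.\tag{13}
$$

We first show that the convex hull of $A_{1/4}$ lies in $A_\tau$. Let $z,z'\in A_t$ with $t\ge\tau$. The set of $s\in[0,1]$ such that $(1-s)z+sz'\in A_{t/2}$ is closed and contains 0 and 1. By (13) it is invariant under $s\mapsto s/2$ and $s\mapsto(1+s)/2$, so it is all of $[0,1]$. By the Carathéodory theorem every point of the convex hull is reached in $2n$ such steps, which proves the claim.

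Next we bound $|A_\tau|$. Fix $(z_0,\zeta_0)\in E_\tau$. Iterating (13), we see that for $(z,\zeta)\in E_{1/4}$ and all $j\ge0$,
$$
\big(z_0+2^{-j}(z-z_0),\ \zeta_0+2^{-j}(\zeta-\zeta_0)\big)\in E_{\tau/2}.
$$
Since $k_G=1$, the sets $D_j=\zeta_0+2^{-j}(B_{1/4}-\zeta_0)$ have measure at least $1/2$. They lie in the compact set $B_{\tau/2}$, so $|\limsup D_j|\ge1/2$. If $\zeta\in\limsup D_j$, then $E_{\tau/2}$ contains points $(z_j,\zeta)$ with $z_j\to z_0$, and hence it contains $(z_0,\zeta)$. Thus every fibre of $E_{\tau/2}$ over $A_\tau$ has measure at least $1/2$, and
$$
|A_\tau|\le2|E_{\tau/2}|\le8\tau^{-2}.
$$

By John's theorem, $A_{1/4}$ is contained in an ellipsoid of volume at most $8\tau^{-2}(2n)^{2n}$. By Williamson's theorem and Lemma 3.1(i), we may assume that this ellipsoid is
$$
\sum_{j=1}^n\frac{x_j^2+y_j^2}{r_j^2}\le1 .
$$
Its volume is $\pi^n\prod r_j^2/n!$, so $\prod r_j^2\le(Cn)^{3n}$. Lemma 3.3 for the $j$-th coordinate line and (12) give $4\pi r_j^2\ge1/2$. Consequently, the ellipsoid is covered by at most $\prod(2r_j+1)^2\le(Cn)^{3n}$ unit cubes.

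By (12), the integral of $W^+$ over the product of one of these cubes and $\Omega$ is at least $(Cn)^{-3n}$. If $z$ is the centre of this cube, then $\Gamma_z\ge e^{-\pi n}$ on it, and (9) yields
$$
Q(z)\ge(Cn)^{-3n}-2^nN(\psi).
$$
For large $C_1$ this is at least $e^{-C_1n^2}$. $\square$

*Proof of Theorem 3.1.* There are five steps.

1\. If $k_G\ne1$, then Theorem 2.1 and (9) give $\nu(z)\ge Q(z)/2$. Integrating, we get $N(\psi)\ge1/2$.

Let $k_G=1$ and put $L=\log(1/\varepsilon)$. We may suppose that $L\ge C_0n^2$, where $C_0\ge100C_1$ is a large absolute constant, since otherwise the assertion holds with $C=2\sqrt{C_0}$. By Lemmas 3.2 and 3.1(i), we may assume that the maximum $\delta$ of $\|\psi[g]\|$ over the Gaussians is attained at $g_0$. Lemma 3.6 and (9) give
$$
Q(z)\le Q(0)=\delta^2,\qquad\delta^2\ge e^{-L/100},\qquad\nu(z)\le e^{-0.99L}.\tag{14}
$$

Put $v=\Psi(0)/\delta$ and $f(x)=\int_G\psi(x,t)\overline{v(t)}\,dt$. Let $F$ be the Bargmann transform of $f$, and let $F=\sum F_j$ be its expansion in homogeneous polynomials. Then $F_0=\delta$, and
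$$
q(z):=|F(z)|^2e^{-\pi|z|^2}=|\langle\Psi(z),v\rangle|^2\le Q(z)\le\delta^2.\tag{15}
$$
For every Gaussian $g$ we have $|\langle f,g\rangle|\le\|\psi[g]\|\le\delta$. If $p$ is a homogeneous polynomial of degree 1 or 2 and $t\in\mathbb C$ is small, this means that
$$
\delta^2\ge\frac{|\langle F,e^{tp}\rangle|^2}{\|e^{tp}\|^2}=\delta^2+2\delta\,{\rm Re}\big(\bar t\langle F,p\rangle\big)+O(|t|^2).
$$
Hence $F_1=F_2=0$.

2\. We show that $F$ has no zeros in the ball $|z|\le R$, where $R^2=L/(16\pi)$. In this ball (11) and (14) give
$$
Q(z)\ge\tfrac12\delta^2e^{-L/4}-e^{-0.99L}\ge e^{-L/3}.
$$
So the unit vector $v_z=\Psi(z)/\sqrt{Q(z)}$ satisfies $N(v_z)\le e^{-0.65L}$. By Theorem 2.1 there is a stabilizer state $\varphi_z$ with
$$
\|v_z-\varphi_z\|\le e^{-L/2}.\tag{16}
$$
The vector $v_z$ depends continuously on $z$, so by (5) the line spanned by $\varphi_z$ is locally constant. The ball is connected, and therefore all $\varphi_z$ are proportional to $\varphi:=\varphi_0$. Thus $v_z$ is within $2e^{-L/2}$ of a unimodular multiple of $v=v_0$, and
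$$
q(z)\ge(1-4e^{-L})Q(z)>0,\qquad|z|\le R.\tag{17}
$$

3\. By step 2, $F=\delta e^{\Phi}$ in this ball, where $\Phi$ is holomorphic and vanishes at the origin together with its derivatives of orders 1 and 2. By (15), ${\rm Re}\,\Phi\le\pi R^2/2$. The Borel–Carathéodory inequality for Taylor coefficients, applied on complex lines through the origin, bounds the homogeneous part of $\Phi$ of degree $j$ by $\pi R^2(|z|/R)^j$. Summing over $j\ge3$, we obtain
$$
|\Phi(z)|\le\frac{2\pi|z|^3}R,\qquad|z|\le R/2 .
$$
Put $r=R/8$. For $|z|\le r$ it follows that
$$
q(z)\le\delta^2e^{-\pi|z|^2/2}.\tag{18}
$$

For such $z$, the Cauchy inequalities in the ball of radius $|z|$ about $z$ bound $|\nabla\Phi(z)|$ by $C|z|^2/R$, and the operator norm of the Hessian $\nabla^2\Phi(z)$ by $C|z|/R$. We have $\nabla^2F=F(\nabla^2\Phi+\nabla\Phi\otimes\nabla\Phi)$. The Hilbert–Schmidt norm $|\cdot|_2$ of a matrix is at most $\sqrt n$ times its operator norm, so
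$$
|\nabla^2F(z)|_2^2\,e^{-\pi|z|^2}\le Cq(z)\Big(\frac{n|z|^2}{R^2}+\frac{|z|^8}{R^4}\Big),\qquad|z|\le r.\tag{19}
$$

4\. We estimate the integral of $q$ over the ball $|z|\le r$. Homogeneous polynomials of different degrees are orthogonal on this ball. For a homogeneous polynomial $p$ of degree $j$,
$$
\int_{|z|\le r}|p|^2e^{-\pi|z|^2}dz=\lambda_j\|p\|^2,\qquad\lambda_j=\frac1{(n+j-1)!}\int_0^{\pi r^2}s^{n+j-1}e^{-s}ds .
$$
The numbers $\lambda_j\le1$ decrease with $j$. Also $\sum_{l,m}\|\partial_l\partial_mF_j\|^2=\pi^2j(j-1)\|F_j\|^2$. Therefore
$$
\int_{|z|\le r}q=\lambda_0\delta^2+\sum_{j\ge3}\lambda_j\|F_j\|^2\le\delta^2+\int_{|z|\le r}|\nabla^2F|_2^2\,e^{-\pi|z|^2}dz .
$$
For $j=1$ and $j=4$ we have $\int_{|z|\le r}q|z|^{2j}\le Cn^j$. Indeed, on $|z|^2\le4n$ we use $\int q\le1$. On the rest of the ball (18) bounds the integral by $Ce^{-\pi n}\int e^{-\pi|z|^2/8}dz=C(8e^{-\pi})^n\le C$. Now (19) and $L\ge n^2$ give
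$$
\int_{|z|\le r}q\le\delta^2+\frac{Cn^2}L.\tag{20}
$$

5\. It remains to estimate $Q$ outside the ball. Put $u=Q/\delta^2$ and $\sigma=2e^{-\pi r^2/8}=2e^{-L/8192}\le1/4$. By (17) and (18), $u\le\sigma$ for $r/2\le|z|\le r$. Inequality (10) reads
$$
\sqrt{u(2z)}\le u(z)+2\nu(z)/\delta^2,\tag{21}
$$
and $2\nu/\delta^2\le\sigma$ by (14). So $u(z)\le\sigma$ implies $u(2z)\le4\sigma^2\le\sigma$. Hence $u\le\sigma$ for all $|z|\ge r/2$. Integrating (21), we get
$$
\int_{|z|>r}Q\le\sqrt\sigma\,\delta^2\int\sqrt u\le4^n\sqrt\sigma\int(Q+2\nu)\le2\cdot4^n\sqrt\sigma\le\frac CL ,
$$
because $L\ge C_0n^2$. Since $\int Q=1$, this estimate, (17) and (20) yield
$$
1-\delta^2\le\frac{Cn^2}L.\tag{22}
$$
Finally, $\|\psi-g_0\otimes v\|^2=2-2\delta$, and $\|v-\varphi\|\le e^{-L/2}$ by (16). The theorem follows. $\square$

**Corollary 3.1.** *Let $X=\mathbb R^n\times G$, where $n\ge0$ and $G$ contains a compact open subgroup. A unit vector $\psi\in L^2(X)$ has a nonnegative Wigner function if and only if $k_G=1$ and $\psi=g\otimes\varphi$, where $g$ is a Gaussian and $\varphi$ is a stabilizer state. For $n=0$ the factor $g$ is omitted.*

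*Proof.* Sufficiency follows from $W_{g\otimes\varphi}=W_g\otimes W_\varphi$. Let $N(\psi)=0$. The case $n=0$ is contained in Theorem 2.1. For $n\ge1$, Theorem 3.1 gives $k_G=1$, and (22) holds for every large $L$. So $\delta=1$ and $\psi=g\otimes v$. Since $W_v\ge0$, Theorem 2.1 shows that $v$ is a stabilizer state. $\square$

We now show that the order of the bound in Theorem 3.1 cannot be improved. The examples are multidimensional versions of the cubic phase state of [5].

**Proposition 3.1.** *Let $X$ be as in Theorem 3.1, let $k_G=1$, and let $0<\varepsilon<1$. There is a unit vector $\psi\in L^2(X)$ with $N(\psi)\le\varepsilon$ such that, for all Gaussians $g$ and stabilizer states $\varphi$,*
$$
\|\psi-g\otimes\varphi\|\ge c\min\Big\{1,\frac n{\sqrt{\log(1/\varepsilon)}}\Big\}.
$$

*Proof.* 1. We need a real symmetric trilinear form $\Lambda$ on $\mathbb R^n$ of norm at most 1 whose Hilbert–Schmidt norm satisfies $|\Lambda|_2\ge cn$. For $n\le2$ take the product of the first coordinates. For $n\ge3$ we use the usual random choice. Put $m=\lfloor n/3\rfloor$ and consider
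$$
\sum_{i,j,l\le m}\pm\,x_i\,x'_{m+j}\,x''_{2m+l}
$$
with independent uniform signs. At fixed unit vectors its absolute value exceeds $5\sqrt m$ with probability at most $2e^{-25m/2}$, by the Hoeffding inequality. The unit sphere of $\mathbb R^m$ has a $1/6$-net with at most $13^m$ points, and the norm of the form is at most twice its maximum over three such nets. So for some signs the norm is at most $10\sqrt m$. The symmetrization has squared Hilbert–Schmidt norm $m^3/6$, and we divide it by $10\sqrt m$.

Put $P(x)=\Lambda(x,x,x)$, and let $\xi$ be a standard normal vector in $\mathbb R^n$. For every symmetric form of norm at most 1, both $|\Lambda|_2$ and the length of ${\rm tr}\,\Lambda=\sum_i\Lambda(e_i,e_i,\cdot)$ are at most $n$. Hence
$$
\mathbf EP(\xi)^2=6|\Lambda|_2^2+9|{\rm tr}\,\Lambda|^2\le15n^2.\tag{23}
$$
The term $6|\Lambda|_2^2$ comes from the component of $P(\xi)$ orthogonal to the linear functions of $\xi$.

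Let $0<\beta\le10^{-4}/n$. Put
$$
f(x)=g_0(x)\exp\{i\beta P(2\sqrt\pi x)/6\},\qquad\psi=f\otimes\varphi_0,
$$
where $\varphi_0$ is a stabilizer state. Direct substitution gives
$$
W_f(x,y)=2^ne^{-2\pi|x|^2}J\big(2\sqrt\pi y-4\pi\beta\Lambda(x,x,\cdot)\big),\qquad J(p)=\mathbf Ee^{i\beta P(\xi)/3-ip\cdot\xi}.
$$
The function $J$ is real, and $N(\psi)=N(f)=(2\pi)^{-n/2}\int J^-(p)\,dp$.

2\. Let $b\in\mathbb R^n$ and $|b|\le1/(4\beta)$. The integrand defining $J$ is entire and has Gaussian decay on the planes $\mathbb R^n-isb$, uniformly for $0\le s\le1$. Shifting the contour, we obtain
$$
J(p)=e^{|b|^2/2-p\cdot b-\beta P(b)/3}\,\mathbf E\exp\Big\{\beta\Lambda(\xi,\xi,b)+\frac{i\beta}3P(\xi)+i\xi\cdot\big(b-\beta\Lambda(b,b,\cdot)-p\big)\Big\}.\tag{24}
$$

Suppose that $|p|\le3/(16\beta)$. Then $b\mapsto p+\beta\Lambda(b,b,\cdot)$ is a contraction of the ball $|b|\le1/(4\beta)$ into itself. At its fixed point the last term in the braces vanishes. So $J(p)$ is a positive multiple of $\mathbf E\cos(\beta P(\xi')/3)$, where $\xi'$ is a centred normal vector with covariance $(I-2\beta\Lambda(b,\cdot,\cdot))^{-1}\le2I$. Applying (23) after a linear change of variables, we get $\mathbf EP(\xi')^2\le120n^2$. Hence
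$$
\mathbf E\cos(\beta P(\xi')/3)\ge1-7\beta^2n^2>0,
$$
and $J(p)>0$.

If $|p|>3/(16\beta)$, take $b=p/(8\beta|p|)$ in (24). Then $|b|^2/2+\beta|b|^3/3\le|b||p|/2$, and the expectation has modulus at most $2^n$. Thus $|J(p)|\le2^ne^{-|p|/(16\beta)}$, and
$$
N(\psi)\le2^ne^{-3/(512\beta^2)}\int e^{-|p|/(32\beta)}dp\le(128\beta\sqrt n)^ne^{-3/(512\beta^2)}\le e^{-1/(200\beta^2)}.\tag{25}
$$

3\. We bound $J$ from above. Write $J(p)=\mathbf E\cos V$ with $V=\beta P(\xi)/3-p\cdot\xi$. By (23), the first term of $V$ has $L^2$-norm at most $2\beta n\le2\cdot10^{-4}$, and $\mathbf EV^2\ge\frac23\beta^2|\Lambda|_2^2$.

If $|p|>1/24$, then $J(p)\le e^{-|p|^2/2}+2\beta n\le1-1/2000$. If $|p|\le1/24$, then $\mathbf EV^2\le1/144$. A polynomial of degree 3 in $\xi$ satisfies $\mathbf EV^4\le3^6(\mathbf EV^2)^2$ by [10, Theorem 5.10], so
$$
J(p)\le1-\tfrac12\mathbf EV^2+\tfrac1{24}\mathbf EV^4\le1-\tfrac14\mathbf EV^2 .
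$$
In both cases $J(p)\le1-c\beta^2n^2$. Therefore $W_\psi\le2^n(1-c\beta^2n^2)$ everywhere.

The Wigner function of $g\otimes\varphi$ takes the value $2^n$ at some point $a$, and by (1) the operator $\Pi_a$ fixes $g\otimes\varphi$. Consequently,
$$
4\|\psi-g\otimes\varphi\|^2\ge\|\Pi_a\psi-\psi\|^2=2-2^{1-n}W_\psi(a)\ge c\beta^2n^2 .
$$
Choose $\beta=\min\{10^{-4}/n,\ (200\log(1/\varepsilon))^{-1/2}\}$. Then (25) gives $N(\psi)\le\varepsilon$, and the last inequality gives the required distance. $\square$

We have not tried to optimize the absolute constants, and we close with a question about them.

**Problem.** *Let $D_n(\varepsilon)$ be the supremum of the distances to the Gaussians over all unit vectors $\psi\in L^2(\mathbb R^n)$ with $N(\psi)\le\varepsilon$. Does $D_n(\varepsilon)\sqrt{\log(1/\varepsilon)}$ converge as $\varepsilon\to0$, and what is its limit?*

By Theorem 3.1 and Proposition 3.1, its lower and upper limits lie between $cn$ and $Cn$.
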